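\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{The cost of controlling the statistical properties\\ of expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How large must a change in a chaotic system be in order to produce prescribed statistics? We answer this for expanding maps of closed manifolds of any dimension, without linearising in the perturbation. The least $C^1$ size of a smooth perturbation whose physical measure approximates a given invariant measure equals the sum of the Lyapunov exponents of that measure minus its entropy. This holds whenever that number is less than the minimal expansion rate, and for every invariant measure on the circle. As a consequence, the best perturbations of size $\delta$ move the average of an observable by about $\sigma\sqrt{2\delta}$, where $\sigma^2$ is its variance in the central limit theorem. Optimal control thus exceeds linear response by an unbounded factor.
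\end{abstract}

\section{Introduction}

Linear response theory, which for hyperbolic systems goes back to Ruelle \cite{R}, predicts how the physical measure moves under a small and sufficiently smooth perturbation. Galatolo and Pollicott \cite{GP} turned the question around. They asked which perturbations change the statistics in a prescribed way and which of these is smallest, and they solved the first order version of this problem for expanding circle maps.

A first order theory treats one infinitesimal direction at a time. It leaves open the questions that come with a finite budget. \emph{Which statistics can be reached by perturbations of a given size? How far can the average of an observable be moved?} We answer these for the $C^1$ size, which is the one that governs expansion and structural stability. The answer is given by the large deviation rate function of the unperturbed map.

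Let $M$ be a closed connected manifold of dimension $d$. For a Riemannian metric on $M$ and a $C^1$ map $T:M\to M$ put
$$
\chi_T(x)=\log\min_{|u|=1}|D_xT\,u|,\qquad \chi(T)=\min_x\chi_T(x),\qquad JT=|\det DT|.
$$
The map is \emph{expanding} if $\chi(T)>0$ for some metric. We fix $T$ and such a metric. Smooth means $C^\infty$, and $\mu_g$ denotes the absolutely continuous invariant probability of a smooth expanding map $g$. For a $T$-invariant probability $\mu$ with entropy $h_T(\mu)$ let
$$
I_T(\mu)=\int\log JT\,d\mu-h_T(\mu).
$$
The integral is the sum of the Lyapunov exponents. For smooth $T$, the function $I_T$ is the rate function for large deviations of empirical measures \cite{Ki}.

We consider perturbations $g=T\circ\Phi$, where $\Phi$ is a diffeomorphism with small displacement $\|\Phi\|_0=\max_x d(x,\Phi x)$. Every map $C^1$ close to $T$ has this form. Let $\|B\|_1$ be the trace norm of a matrix, that is, the sum of its singular values. For $\det A>0$ let
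$$
\ell(A)=\inf\int_0^1\|\dot A_tA_t^{-1}\|_1\,dt,
$$
over paths of invertible matrices from $\Id$ to $A$. Then $\ell(\Id+B)=\|B\|_1+O(\|B\|_1^2)$. The \emph{size} of the perturbation is $\ell(\Phi)=\max_x\ell(D_x\Phi)$, where $T_{\Phi x}M$ is identified with $T_xM$ by parallel transport along the shortest geodesic.

\begin{example}
On the circle $\ell(\Phi)=\max|\log\Phi'|$. If $T(x)=kx$ \emph{(mod 1)}, then $\ell(\Phi)\le\delta$ means that $ke^{-\delta}\le g'\le ke^{\delta}$.
\end{example}

The \emph{cost} $\mathcal C(\mu)$ of a probability measure $\mu$ is the infimum of those $\delta$ for which there are smooth expanding maps $g_j=T\circ\Phi_j$ with
$$
\ell(\Phi_j)\le\delta,\qquad \|\Phi_j\|_0\to0,\qquad \mu_{g_j}\to\mu\ \text{ weakly}.
$$
The second condition prevents us from moving the measure by a mere change of coordinates.

\begin{problem}
Which measures have finite cost, and what is that cost?
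\end{problem}

\begin{thm}\label{main}
Let $T$ be a $C^1$ expanding map of $M$. If $\mu$ is not $T$-invariant then $\mathcal C(\mu)=\infty$. If $\mu$ is $T$-invariant then $\mathcal C(\mu)\ge I_T(\mu)$, and
$$
\mathcal C(\mu)=\int\log JT\,d\mu-h_T(\mu)
$$
provided that $I_T(\mu)<\chi(T)$. If $M$ is the circle, the formula holds for every invariant $\mu$.
\end{thm}

Thus, for any budget $\delta$ too small to destroy expansion, the measures of cost at most $\delta$ are exactly those with $I_T\le\delta$. They need not be ergodic, Gibbs or fully supported.

Next consider a single observable. Suppose that $T$ is smooth and $\varphi:M\to\R$ is Lipschitz, with $\int\varphi\,d\mu_T=0$ and
$$
\sigma^2=\lim_{n\to\infty}\frac1n\int\Big(\sum_{k<n}\varphi\circ T^k\Big)^2d\mu_T>0 .
$$
Let $R(\delta,\eta)$ be the supremum of $\int\varphi\,d\mu_g$ over smooth expanding maps $g=T\circ\Phi$ with $\ell(\Phi)\le\delta$ and $\|\Phi\|_0\le\eta$. Let $V(\delta)=\max\{\int\varphi\,d\nu: I_T(\nu)\le\delta\}$.

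\begin{cor}\label{sqrt}
There is $C>0$ such that for $0<\delta<\chi(T)$ and all small $\eta>0$,
$$
V(\delta)\le R(\delta,\eta)\le V(\delta+C\eta)+C\eta .
$$
Moreover $V(\delta)=\sigma\sqrt{2\delta}+O(\delta)$ as $\delta\to0$. In particular, the supremum of $|\int\varphi\,d\mu_g|$ over smooth maps $g$ within $C^1$ distance $\delta$ of $T$ lies between two positive multiples of $\sqrt\delta$.
\end{cor}

So at every smooth expanding map, the optimal H\"older exponent of the physical measure with respect to the $C^1$ distance is $1/2$. The case of zero cost is also of interest, since $I_T$ can vanish at several measures when $T$ is only $C^1$ \cite{Q}.

\begin{cor}\label{pesin}
Let $T$ be a $C^1$ expanding map. A probability $\mu$ is the limit of $\mu_{g_j}$ for some smooth maps $g_j\to T$ in $C^1$ if and only if it is invariant and satisfies Pesin's formula $h_T(\mu)=\int\log JT\,d\mu$.
\end{cor}

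We now describe earlier work. Kloeckner \cite{Kl} solved the first order problem of \cite{GP} in any dimension by infinitesimal conjugacies. Optimal first order perturbations have been found for Markov chains \cite{ADF}, expanding circle maps \cite{FG} and hyperbolic systems \cite{GN,FP}. These works optimise the derivative of the response, and for deterministic maps they do so in norms stronger than $C^1$. The idea of controlling a chaotic system by exploiting a behaviour that it already contains is due to Ott, Grebogi and Yorke \cite{OGY}, for periodic orbits. Differences between exponents and entropy also arise as information rates in control theory \cite{Ka}.

The lower bound in Theorem \ref{main} is a short entropy argument, and the work lies in the upper bound. On the circle there is a classical route from a potential to a map with that potential as its log-derivative, by integrating a conformal measure (compare \cite{CQ}). In higher dimensions that route meets the fact that Jacobians and divergences cannot be prescribed with Lipschitz bounds \cite{BK,Mc}. There is a further difficulty: the perturbation displaces the very fine structure on which it is meant to act.

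We deal with the first point by prescribing only an inequality for the divergence, and with the second by letting the perturbation depend on the perturbed dynamics and applying Brouwer's theorem. The sharp constant comes from a theorem of De Philippis and Rindler on singular measures \cite{DR}.

\section{Entropy and perturbations of expanding maps}

For a nonempty compact set $K$ with $TK\subset K$, called \emph{invariant} below, put $I_T(K)=\min\{I_T(\nu):\nu(K)=1\}$. We use three standard facts about a $C^1$ expanding map $T$.

\begin{enumerate}
\item[(F1)] $I_T$ is affine and lower semicontinuous, with minimum $0$. The number $-I_T(K)$ is the pressure of $-\log JT$ on $K$. If $T$ is smooth then $I_T(\mu_T)=0$, and $\mu_T$ has a smooth positive density. See \cite{PU,Kr}.
\item[(F2)] If $g=T\circ\Phi$ is expanding and $\|\Phi\|_0$ is small, there is a homeomorphism $H$ with $H\circ T=g\circ H$ and $\|H\|_0\le C_T\|\Phi\|_0$. It depends continuously on $g$ in the uniform topology. The constants depend only on $T$, because $H^{-1}(y)$ is the point whose $T$-orbit shadows the $g$-orbit of $y$. See \cite{Sh}.
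\item[(F3)] Let $\mu$ be invariant, $\mathcal U$ a neighbourhood of $\mu$, and $0<h'<h_T(\mu)$. There is an invariant compact set $K$ of topological entropy at least $h'$, all of whose invariant probabilities lie in $\mathcal U$. This is a consequence of specification \cite[\S2]{PS}.
\end{enumerate}

Directly from the definition of $\ell$ we have
$$
\ell(AB)\le\ell(A)+\ell(B),\qquad |\log\det A|\le\ell(A),\qquad \|A^{\pm1}\|_{\rm op}\le e^{\ell(A)} .
$$
Hence $\chi_{T\circ\Phi}(x)\ge\chi_T(\Phi x)-\ell(\Phi)$. The holonomy around a small triangle is close to the identity, so
\begin{equation}\label{comp}
\ell(\Phi\circ\Phi')\le\ell(\Phi)+\ell(\Phi')+o(1)\qquad\text{as }\|\Phi'\|_0\to0 .
\end{equation}

For a smooth vector field $v$ let $\Phi_v(x)=\exp_xv(x)$. Suppose that $\|\nabla v\|_1\le b\le1/2$ everywhere and that $\max|v|$ is small. Then $D\Phi_v=\Id+\nabla v+O(|v|^2)$. So $\Phi_v$ is a covering homotopic to the identity, and therefore a diffeomorphism. Using the path $\Id+t\nabla v$ and the series for $\log\det$, we get
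\begin{equation}\label{taylor}
\ell(\Phi_v)\le b+b^2+o(1),\qquad |\log J\Phi_v-\dv v|\le b^2+o(1),
\end{equation}
uniformly as $\max|v|\to0$.

\begin{lemma}\label{basic}
In the setting of \emph{(F2)}, every $T$-invariant probability $\nu$ satisfies
$$
I_g(H_*\nu)=I_T(\nu)+\int\log J\Phi\;d(H_*\nu)+o(1),
$$
where the error tends to zero with $\|\Phi\|_0$, at a rate depending only on $T$. If $T$ is smooth the error is $O(\|\Phi\|_0)$.
\end{lemma}

\begin{proof}
Conjugacy preserves entropy, and $\log Jg=\log JT\circ\Phi+\log J\Phi$. The error is therefore $\int(\log JT\circ\Phi\circ H-\log JT)\,d\nu$.
\end{proof}

Taking $H_*\nu=\mu_g$ for smooth $g$ gives
\begin{equation}\label{lower}
I_T(H^{-1}_*\mu_g)\le\ell(\Phi)+o(1).
\end{equation}

\section{The divergence operator on Lipschitz vector fields}

By Lemma \ref{basic} and (\ref{taylor}), we can alter $I_T$ if we can prescribe the divergence of a vector field with bounded derivative. This section contains two results of that kind. From now on $C$ and $c$ denote positive constants depending only on $d$, unless stated otherwise.

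The first result has the sharp constant, but concerns one singular measure. It is a dual form of \cite[Corollary 1.13]{DR}, which states the following. If a $d\times d$ matrix valued measure $\Sigma$ on an open subset of $\R^d$ has a measure as its divergence, then $d\Sigma/d|\Sigma|$ has rank at most $d-1$ almost everywhere for the singular part of $|\Sigma|$. De Masi and Marchese \cite{DM} have proved a closely related Lusin type theorem.

\begin{lemma}\label{sing}
Let $U\subset M$ be open, let $\omega$ be a probability on $U$ that is singular to volume, and let $\eta>0$. Let $\mathcal V$ be the set of smooth vector fields compactly supported in $U$ with $|v|\le\eta$ and $\|\nabla v\|_1\le1$. Then $\sup_{v\in\mathcal V}\int\dv v\,d\omega=1$.
\end{lemma}

\begin{proof}
The supremum $N$ is at most $1$. The trace norm is dual to the operator norm. So by the Hahn--Banach and Riesz theorems there are finite measures $\tau$ and $\Sigma$ on $U$, with values in covectors and endomorphisms respectively, such that $\int\|d\Sigma\|_{\rm op}\le N$ and
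$$
\int\dv v\,d\omega=\int\tr(\nabla v\,d\Sigma)+\int v\cdot d\tau
$$
for all test fields $v$. In any chart, this says that the divergence of $\omega\,\Id-\Sigma$ is a measure. Write $\Sigma=S\omega+\Sigma^\perp$ with $\Sigma^\perp\perp\omega$. Since $\omega$ is singular, the quoted theorem shows that $\Id-S$ is not invertible at $\omega$-almost every point. At such points $\|S\|_{\rm op}\ge1$. Hence $N\ge1$.
\end{proof}

The second result has a large constant, but gives an inequality at every point.

\begin{proposition}\label{onesided}
For $0<\eta<1$ there is $A=A(d,\eta)$ with the following property. If $u:\R^d\to[-1,1]$ is continuous, supported in $B(0,1)$ and of integral zero, then there is a smooth field $v$ supported in $B(0,2)$ with
$$
|Dv|\le A,\quad \|Dv\|_{L^2}\le A\|u\|_{L^2},\quad \|\dv v-u\|_{L^2}\le\eta\|u\|_{L^2},\quad \dv v\ge u-\eta .
$$
\end{proposition}

We first treat indicator functions of small sets. For planar results of this type see \cite{FK}. Our way of combining positivity with a weak $L^1$ estimate comes from Allard's strong constancy lemma \cite{Al}, and is also used in \cite{DR}.

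\begin{lemma}\label{small}
Let $0<\varepsilon<1$ and let $E\subset B(0,1)$ have measure $|E|\le c\varepsilon^{2d+2}$. There are an open set $\Omega\subset B(0,3/2)$, containing almost all of $E$, and a Lipschitz field $z$ vanishing outside $\Omega$, such that
$$
|\Omega|\le C\varepsilon^{-2d-2}|E|,\qquad |Dz|\le C\varepsilon^{-2d-3},\qquad \dv z\ge 1_E-\varepsilon\quad\text{a.e.}
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{small}]
Put $\theta=c_0\varepsilon^{2d+2}$ and $\Lambda=C_0\varepsilon^{-2d-3}$, with $c_0$ small and then $C_0$ large.

We begin on the torus $\R^d/\mathbb Z^d$, with a set $E$ of measure at most $\theta$. Let $\mathcal K$ be the compact convex set of Lipschitz fields with $|z|\le\varepsilon$ and $|Dz|\le\Lambda$. We claim that every probability density $\zeta$ satisfies
\begin{equation}\label{dual}
\max_{z\in\mathcal K}\int\zeta\dv z\ \ge\ \int_E\zeta-\varepsilon .
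\end{equation}
We may assume that the maximum is less than $1$. By Hahn--Banach there are measures $\Sigma$ and $\tau$, of mass at most $1/\Lambda$ and $1/\varepsilon$, such that $\int\zeta\dv z=\int\tr(Dz\,d\Sigma)+\int z\cdot d\tau$ for smooth $z$. We will deduce that $\int_E\zeta\le\varepsilon$, which suffices because the maximum is nonnegative. For this we may mollify $\zeta$, $\Sigma$ and $\tau$. Testing with gradients gives
$$
\zeta=1+p+q,\qquad p=\Delta^{-1}\dv\dv\Sigma,\qquad q=-\Delta^{-1}\dv\tau .
$$
The weak $L^1$ bound for Calder\'on--Zygmund operators gives $|\{|p|>\varepsilon/2\}|\le C/(\Lambda\varepsilon)\le\theta$. The gradient of the Green function lies in $L^{(d+1)/d}$, so $\|q\|_{L^{(d+1)/d}}\le C/\varepsilon$. Let $G=E\cup\{|p|>\varepsilon/2\}$. Since $\zeta\ge0$ and $\int q=0$,
$$
\int_E\zeta\le1-\int_{G^c}\zeta\le|G|+\frac\varepsilon2+\int_Gq
\le2\theta+\frac\varepsilon2+\frac C\varepsilon(2\theta)^{1/(d+1)}\le\varepsilon .
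$$
This proves (\ref{dual}). By the minimax theorem \cite{Si}, a single $z\in\mathcal K$ works for all $\zeta$. Thus $\dv z\ge1_E-\varepsilon$ almost everywhere.

Now let $Q\subset\R^d$ be a cube with $|E\cap Q|\le\theta|Q|$, and let $Q^*=\frac98Q$. Regard $2Q$ as a torus, rescale, and multiply the field just found by a cutoff equal to $1$ on $Q$. We obtain $z_Q$ supported in $Q^*$ with
$$
|Dz_Q|\le C\Lambda,\qquad \dv z_Q\ge1_{E\cap Q}-C\varepsilon1_{Q^*}.
$$

Finally let $\Omega$ be the set where the uncentred maximal function of $1_E$ exceeds $c_1\theta$, with $c_1$ small. Then $\Omega$ contains almost all of $E$, and $|\Omega|\le C|E|/\theta$. Also $\Omega\subset B(0,3/2)$ if $|E|/\theta$ is small enough. Every Whitney cube $Q$ of $\Omega$ lies in a ball of comparable size that meets $\Omega^c$, so $|E\cap Q|\le\theta|Q|$. The cubes $Q^*$ lie in $\Omega$ and have bounded overlap \cite[Chapter VI]{St}. Hence $z=\sum z_Q$ is Lipschitz, with $|Dz|\le C\Lambda$ and $\dv z\ge1_E-C\varepsilon$. Replacing $\varepsilon$ by $\varepsilon/C$ finishes the proof.
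\end{proof}

\begin{proof}[Proof of Proposition \ref{onesided}]
We may assume $u\ne0$. Put $p=6d+11$. Bogovskii's operator \cite{Bo} gives $v_0\in W_0^{1,p}(B(0,1))$ with $\dv v_0=u$ and
$$
\|Dv_0\|_{L^2}\le C\|u\|_{L^2},\qquad \|Dv_0\|_{L^p}^p\le C\|u\|_{L^p}^p\le C\|u\|_{L^2}^2 .
$$
For $\lambda\ge1$, Lipschitz truncation \cite{AF,DMS} gives a Lipschitz field $v_1$ vanishing outside $B(0,1)$, with $|Dv_1|\le C\lambda$, such that $E=\{v_1\ne v_0\}$ has measure at most $C\lambda^{-p}\|u\|_{L^2}^2$. Almost everywhere off $E$ we have $Dv_1=Dv_0$. On $E$ we have $|\dv v_1-u|\le C_1\lambda$, where $C_1=C_1(d)\ge1$.

For large $\lambda$, Lemma \ref{small} applies to $E$ with $\varepsilon=\eta/(2C_1\lambda)$. Let $v=v_1+C_1\lambda z$. Then $\dv v\ge u-\eta/2$ almost everywhere, and $|Dv|\le C\lambda\varepsilon^{-2d-3}$. Almost everywhere off $\Omega$ we have $Dv=Dv_0$ and $\dv v=u$, while
$$
\int_\Omega(|Dv|+1)^2\le C\lambda^2\varepsilon^{-4d-6}\,\varepsilon^{-2d-2}\lambda^{-p}\|u\|_{L^2}^2\le C(d,\eta)\,\lambda^{-1}\|u\|_{L^2}^2 .
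$$
Choose $\lambda$ large in terms of $d$ and $\eta$. This gives all four estimates, with $\eta/2$ in place of $\eta$. Since $u$ is uniformly continuous, a fine enough mollification of $v$ is as required.
\end{proof}

We need this on $M$, for a measure $m=\rho\vol$ with $\rho$ smooth and positive. Write $\dv_mv=\rho^{-1}\dv(\rho v)$. Given a scale $r$, write $[v]=|v|/r+\|\nabla v\|_1$, which is a function on $M$.

\begin{cor}\label{local}
Let $r$ be small in terms of $M$ and $\rho$, and let $0<\eta<1$. Let $u:M\to[-1,1]$ be continuous and supported in $B(x,3r)$, with $\int u\,dm=0$. There is a smooth field $v=v(u,\eta)$ supported in $B(x,6r)$ such that, with norms in $L^2(m)$,
$$
[v]\le A(\eta),\quad \|[v]\|\le A(\eta)\|u\|,\quad \|\dv_mv-u\|\le\eta\|u\|,\quad \dv_mv\ge u-\eta .
$$
The constant $A(\eta)\ge1$ depends only on $d$ and $\eta$.
\end{cor}

\begin{proof}
Use normal coordinates rescaled by $3r$. As $r\to0$, the rescaled metric and the normalised density $\tilde\rho$ of $m$ tend in $C^1$ to the Euclidean metric and to $1$. Apply Proposition \ref{onesided} to $\tilde\rho u/2$ with accuracy $c\eta$, and multiply the field by $2/\tilde\rho$. Poincar\'e's inequality controls the term $|v|/r$.
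\end{proof}

\section{The control problem}

Our aim is to concentrate the physical measure near a given invariant compact set $K$. The solution has two steps.
\begin{enumerate}
\item If $I_T(K)$ is small, a small perturbation brings most of the physical measure close to $K$.
\item In general, $I_T(K)$ can be made small by a perturbation of size about $I_T(K)$.
\end{enumerate}
The second step produces maps with no useful bound on their second derivatives. The constants in the first step must therefore be independent of such bounds.

\subsection{Existence of a solution}

\begin{thm}\label{capture}
Let $0<\beta,\kappa<1$. There is $\gamma=\gamma(d,\beta,\kappa)>0$ with the following property. Let $T$ be smooth with $\chi(T)\ge\kappa$, let $K$ be an invariant compact set with $I_T(K)\le\gamma$, and let $U$ be an open neighbourhood of $K$. Then there are smooth diffeomorphisms $\Phi$, with $\|\Phi\|_0$ arbitrarily small and $\ell(\Phi)\le\beta$, such that $g=T\circ\Phi$ is expanding and $\mu_g(U)\ge1-\beta$.
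\end{thm}

\begin{proof}
We may assume $U\ne M$. Let $m=\mu_T=\rho\vol$. Choose a compact neighbourhood $U_0\subset U$ of $K$, and a smooth function $\Psi:M\to[0,1]$ that equals $1$ outside $U$ and vanishes near $U_0$.

We choose parameters in the order $\eta,a,s,\gamma,r,n$. The first four depend only on $d,\beta,\kappa$. The number $\eta$ is small in terms of $d$ and $\beta$, and $a=\eta/A(\eta)$. The scale $r$ is as small as we please in terms of all the data, and the integer $n$ is large in terms of $r$.

\medskip\noindent\emph{Local means.}
Take a maximal $r$-separated set $\{x_i\}$. Take a continuous partition of unity $\phi_i$, with $\phi_i$ supported in $B(x_i,3r)$ and $\phi_i\ge c$ on $B(x_i,2r)$. The balls $B_i=B(x_i,6r)$ have bounded overlap, and $\rho$ is nearly constant on balls of radius $100r$. For a continuous function $X:M\to[0,1]$ define
$$
c_i=\frac{\int\phi_iX\,dm}{\int\phi_i\,dm},\qquad
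c_i^+=\frac{\int\phi_i\Psi X\,dm}{\int\phi_i\Psi\,dm},\qquad
W_i=\int\phi_i(X-c_i)^2dm,
$$
and $W=\sum W_i$. Indices with $\phi_i\Psi\equiv0$ are omitted wherever $c_i^+$ appears.

If $d(x_i,x_j)\le3r$, then $\phi_i$ and $\phi_j$ are both at least $c$ on a ball of radius $r/2$. Hence
$$
m(B_i)\,|c_i-c_j|^2\le C(W_i+W_j).
$$
Two centres within $9r$ of each other are joined by a chain of at most ten such steps. Summing, we obtain
\begin{equation}\label{chain}
\sum_i\int_{B_i}(X-c_i)^2dm\le CW .
\end{equation}
Since $M$ is connected, it also follows that for fixed $r$,
\begin{equation}\label{equal}
\max_i|c_i-\bar X|+\max_i|c_i^+-\bar X|\to0\quad\text{as }W\to0,\qquad\bar X=\int X\,dm,
\end{equation}
uniformly in $X$. Indeed the differences $c_i-c_j$ tend to $0$, so $X-\bar X\to0$ in $L^2(m)$.

\medskip\noindent\emph{A field for each $X$.}
Put $u_i=\phi_i(X-c_i)$ and $u_i^+=\phi_i\Psi(X-c_i^+)$. Both have mean zero. Using Corollary \ref{local}, define
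$$
v=-a\sum_iv(-u_i,\eta)+\sum_iv(u_i^+,a\eta).
$$
We claim that, for some $A\ge1$ depending only on $d$ and $\eta$,
\begin{enumerate}
\item[(a)] $[v]\le A$ on $M$;
\item[(b)] $\dv_mv<a\,(X-\min_ic_i+C\eta)$ on $U_0$;
\item[(c)] $\dv_mv>\Psi X-\max_ic_i^+-C\eta$ on $M$;
\item[(d)] $\int X\dv_mv\,dm>aW/2-1/n$;
\item[(e)] $\int[v]^2dm<A^2W+1/n$.
\end{enumerate}
Item (a) follows from bounded overlap. For (b), the second sum vanishes on $U_0$ when $r$ is small, and the first part of $v$ has $m$-divergence at most $a(\sum u_i+C\eta)$. For (c), the first part has $m$-divergence at most $CaA(\eta)=C\eta$ in absolute value, and the second has $m$-divergence at least $\sum u_i^+-Ca\eta$.

For the last two items, note that $c_i^+$ minimises $t\mapsto\int\phi_i\Psi(X-t)^2dm$. Hence
$$
\int Xu_i\,dm=W_i,\qquad \int Xu_i^+dm\ge0,\qquad \|u_i\|^2\le W_i,\qquad \|u_i^+\|^2\le W_i .
$$
This gives (e). Each error $\dv_mv(u,\cdot)-u$ has mean zero and is supported in $B_i$, so we may integrate it against $X-c_i$ instead of $X$. By Cauchy--Schwarz and (\ref{chain}), the errors contribute at most $Ca\eta W$ in total. Thus $\int X\dv_mv\,dm\ge(1-C\eta)aW$, which gives (d).

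\medskip\noindent\emph{A fixed point.}
Choose $s>0$ with
$$
sA\le\min(\beta,\kappa)/4,\qquad C_2sA^2\le a\eta,
$$
where $C_2=C_2(d)\ge1$ is the constant in (\ref{rem}) below. Put $\gamma=sa\eta$. For any smooth $v$ satisfying (a), we have $\|\Phi_{sv}\|_0\le sAr$. By (\ref{taylor}), $\ell(\Phi_{sv})\le\min(\beta,\kappa)/2$, so $g_v=T\circ\Phi_{sv}$ is expanding. The functions
$$
X_v=\frac1n\sum_{k=0}^{n-1}\Psi\circ g_v^k
$$
depend continuously on $v$. They have a common Lipschitz constant, so they lie in a compact set $\mathcal X\subset C(M,[0,1])$.

For fixed $X$, conditions (a)--(e) are convex in $v$. For fixed $v$, they are open in $X$. So there are fields $v_1,\dots,v_N$ and a partition of unity $p_1,\dots,p_N$ on $\mathcal X$ such that $\sum p_j(X)v_j$ satisfies (a)--(e) for every $X\in\mathcal X$. By Brouwer's theorem, the map $v\mapsto\sum p_j(X_v)v_j$ has a fixed point in the convex hull of the $v_j$. Fix such a point $v$, and write $\Phi=\Phi_{sv}$, $g=g_v$ and $X=X_v$. Then $v$ satisfies (a)--(e) for this $X$.

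\medskip\noindent\emph{The local means almost agree.}
Let $J_m\Phi=(\rho\circ\Phi/\rho)\,J\Phi$. We take $r$ so small that $|\nabla\rho|/\rho\le1/r$, and that $|\nabla^2\rho|/\rho$ and the curvature are bounded by $1/r^2$. Taylor's formula then gives
\begin{equation}\label{rem}
|J_m\Phi-1-s\dv_mv|\le C_2s^2[v]^2 .
\end{equation}
By a change of variables and the $T$-invariance of $m$,
$$
\int(X\circ g)\,J_m\Phi\,dm=\int X\circ T\,dm=\int X\,dm .
$$
Since $|X\circ g-X|\le1/n$, it follows that $\int X(J_m\Phi-1)\,dm\le1/n$. Combining this with (\ref{rem}), (d) and (e), we find
$$
s\Big(\frac{aW}2-\frac1n\Big)\le\frac1n+C_2s^2\Big(A^2W+\frac1n\Big).
$$
For $\eta\le1/4$ this gives $W\le C/(san)$. By (\ref{equal}), for large $n$ we have
\begin{equation}\label{agree}
\max_ic_i^+\le\min_ic_i+\eta .
\end{equation}

\medskip\noindent\emph{The local means are small.}
As $r\to0$ we have $\dv v-\dv_mv\to0$ and $\|\Phi\|_0\to0$, uniformly in $n$. By Lemma \ref{basic} and (\ref{taylor}), for small $r$ every $T$-invariant $\nu$ satisfies
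\begin{equation}\label{shift}
\Big|I_g(H_*\nu)-I_T(\nu)-s\int\dv_mv\;d(H_*\nu)\Big|\le3sa\eta .
\end{equation}
For small $r$, the $g$-invariant set $HK$ lies in $U_0$, so $X=0$ on it. Apply (\ref{shift}) to a measure on $K$ with $I_T(\nu)\le\gamma$. By (b) and $I_g\ge0$,
$$
0\le\gamma+sa\,(C\eta-\min_ic_i)+3sa\eta .
$$
Therefore $\min c_i\le C\eta$. By (\ref{agree}), also $\max c_i^+\le C\eta$.

\medskip\noindent\emph{The physical measure.}
Now apply (\ref{shift}) with $H_*\nu=\mu_g$. Since $I_g(\mu_g)=0$ and $I_T(\nu)\ge0$, we get $\int\dv_mv\,d\mu_g\le3a\eta$. Then (c) gives $\int\Psi X\,d\mu_g\le C\eta$. The numbers $b_k=\int\Psi\cdot\Psi\circ g^k\,d\mu_g$ are nonnegative, so
$$
\Big(\int\Psi\,d\mu_g\Big)^2\le\int X^2d\mu_g=\frac1{n^2}\sum_{j,k<n}b_{|j-k|}\le\frac2n\sum_{k<n}b_k=2\int\Psi X\,d\mu_g .
$$
Hence $\mu_g(M\setminus U)\le C\sqrt\eta$, which is at most $\beta$ by the choice of $\eta$.
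\end{proof}

\subsection{Optimal solutions}

We now obtain the sharp constant.

\begin{proposition}\label{opt}
Let $T$ be a $C^1$ expanding map and $K$ an invariant compact set with $I_T(K)<\min_K\chi_T$. For every open neighbourhood $U$ of $K$ and every $0<\beta<1$, there is a smooth expanding map $g=T\circ\Phi$ with
$$
\|\Phi\|_0\le\beta,\qquad\ell(\Phi)\le I_T(K)+\beta,\qquad\mu_g(U)\ge1-\beta .
$$
\end{proposition}

The proof repeats the following step. Its length $s$ does not depend on the higher derivatives of the map.

\begin{lemma}\label{step}
Let $T$ be smooth, $K$ an invariant compact set and $U$ an open neighbourhood of $K$. Let $0<s\le1/4$, and suppose that $\chi(T)>2s$ and $I_T(K)>2s$. There are smooth diffeomorphisms $\Phi$ compactly supported in $U$, with $\|\Phi\|_0$ arbitrarily small, such that $g=T\circ\Phi$ is expanding and
$$
\ell(\Phi)\le s+2s^2,\qquad I_g(HK)\le I_T(K)-s+2s^2 .
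$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{step}]
Let $\mathcal V$ be as in Lemma \ref{sing}, with $\eta$ small. For $v\in\mathcal V$ put $g_v=T\circ\Phi_{-sv}$. By (\ref{taylor}), $\ell(\Phi_{-sv})\le s+2s^2\le3s/2$. So $g_v$ is expanding, and (F2) gives conjugacies $H_v$. The sets $H_vK$ lie in one compact subset of $U$. Let $\nu$ minimise $I_T$ on $K$, and let $\mathcal S$ be the weak closure of $\{(H_v)_*\nu:v\in\mathcal V\}$.

We claim that every measure in $\mathcal S$ is singular. Choose $\varepsilon>0$ so that on balls of radius $4\varepsilon$ the map $T$ is injective and $\log JT$ varies by at most $s/8$. Take $\eta$ so small that $\Phi_{-sv}$ and $H_v$ move points by at most $\varepsilon$. Let $F_n$ be a maximal $(n,\varepsilon)$-separated subset of $K$. By (F1), for large $n$,
$$
\sum_{x\in F_n}JT^n(x)^{-1}\le e^{-n(I_T(K)-s/8)} .
$$
Let $L\ge1$ be a common Lipschitz constant for the maps $g_v$. Every point within $\varepsilon L^{-n}$ of $H_vK$ belongs to one of the sets
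$$
\{y:\ d(g_v^ky,T^kx)\le3\varepsilon\text{ for }0\le k<n\},\qquad x\in F_n .
$$
On such a set $g_v^n$ is injective, with Jacobian at least $JT^n(x)\,e^{-n(3s/2+s/8)}$. Since $I_T(K)>2s$, the $\varepsilon L^{-n}$-neighbourhood of $H_vK$ has volume at most $e^{-ns/4}\vol(M)$, for every $v$. For each $n$, the support of any $\omega\in\mathcal S$ lies in one of these neighbourhoods. So it has volume zero, and the claim follows.

By Lemma \ref{sing}, each $\omega\in\mathcal S$ admits $v\in\mathcal V$ with $\int\dv v\,d\omega>1-s/2$. This condition is open in $\omega$ and convex in $v$. As $\mathcal S$ is compact, there are $v_1,\dots,v_N\in\mathcal V$ and a partition of unity $p_j$ on $\mathcal S$ such that $\sum p_j(\omega)v_j$ satisfies it for every $\omega$. The map $v\mapsto\sum p_j((H_v)_*\nu)\,v_j$ is continuous on the convex hull of the $v_j$, so it has a fixed point $v$. For this field $\int\dv v\;d(H_v)_*\nu>1-s/2$. Lemma \ref{basic} and (\ref{taylor}) now give
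$$
I_{g_v}((H_v)_*\nu)\le I_T(K)-s+\tfrac32s^2+o(1)\qquad\text{as }\eta\to0,
$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{opt}]
We can approximate $T$ in $C^1$ by a smooth map and replace $K$ by its image under the conjugacy. By Lemma \ref{basic} and (\ref{comp}), we may therefore assume that $T$ is smooth.

Write $I=I_T(K)$. After shrinking $U$, there is $0<\kappa<\min(\chi(T),\beta/2)$ with $\chi_T\ge I+2\kappa$ on $U$. Consequently, if $\Theta$ is compactly supported in $U$ and $\ell(\Theta)\le I+\kappa$, then $\chi(T\circ\Theta)\ge\kappa$. Let $\gamma=\gamma(d,\beta/4,\kappa)$ be given by Theorem \ref{capture}. Choose $0<s\le1/4$ with
$$
2s<\min(\gamma,\kappa),\qquad I\,\frac{1+2s}{1-2s}<I+\kappa .
$$

Start with $T_0=T$ and $K_0=K$. As long as $I_{T_j}(K_j)>2s$, apply Lemma \ref{step} to obtain $T_{j+1}=T_j\circ\Phi_{j+1}$ and the corresponding invariant set $K_{j+1}$. Each step lowers the nonnegative number $I_{T_j}(K_j)$ by at least $s-2s^2$. So there are at most $I/(s-2s^2)$ steps, and their sizes add up to at most $I(1+2s)/(1-2s)$.

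We take each displacement small enough that $K_j\subset U$ and, by (\ref{comp}), that $\Theta_j=\Phi_1\circ\dots\circ\Phi_j$ satisfies
$$
\|\Theta_j\|_0<\beta/2,\qquad\ell(\Theta_j)<I+\kappa .
$$
Then $\chi(T_j)\ge\kappa>2s$ throughout, so each application of the lemma is justified. The process stops with $I_{T_j}(K_j)\le2s<\gamma$. Theorem \ref{capture}, applied to $T_j$, $K_j$ and $U$, supplies a last perturbation of size at most $\beta/4$. By (\ref{comp}) the composition is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g_j=T\circ\Phi_j$ be as in the definition of the cost, with conjugacies $H_j$. The $T$-invariant measures $(H_j^{-1})_*\mu_{g_j}$ converge to $\mu$. So $\mu$ is invariant, and (\ref{lower}) with lower semicontinuity gives $I_T(\mu)\le\delta$. This is the lower bound.

For the upper bound, note that $\mathcal C$ is lower semicontinuous, by a diagonal argument. Any measure with $I_T=0$ has positive entropy. Mixing a small amount of such a measure into $\mu$ does not increase $I_T$. We may therefore assume $h_T(\mu)>0$.

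Let $\mathcal U$ be an open neighbourhood of $\mu$ and let $\beta>0$. By (F3) and the variational principle, there is an invariant compact set $K$ such that $I_T(K)\le I_T(\mu)+\beta$, and such that every invariant probability $\nu$ on $K$ lies in $\mathcal U$ and satisfies $\int\log JT\,d\nu>\int\log JT\,d\mu-\beta$.

Suppose that $I_T(\mu)<\chi(T)$. For small $\beta$, Proposition \ref{opt} applies to $K$. Using neighbourhoods that shrink to $K$, we obtain $g_j=T\circ\Phi_j$ with $\|\Phi_j\|_0\to0$ and $\ell(\Phi_j)\le I_T(K)+o(1)$, such that every limit of $\mu_{g_j}$ is carried by $K$. These limits are $T$-invariant, so $\mu_{g_j}\in\mathcal U$ for large $j$. Since $\mathcal U$ and $\beta$ were arbitrary, $\mathcal C(\mu)\le I_T(\mu)$.

Finally let $M$ be the circle, and take $2\beta<h_T(\mu)$. Put $\lambda=\int\log|T'|\,d\mu$. For large $N$, the function $N^{-1}\log|(T^N)'|$ exceeds $\lambda-\beta>I_T(K)$ on $K$, and it is positive everywhere. It equals $\log|T'|+w\circ T-w$, where $w=N^{-1}\sum_{k<N}\log|(T^k)'|$. Multiply the length element by $e^{\tilde w}$, with $\tilde w$ smooth and uniformly close to $w$. In the new metric $\chi(T)>0$ and $\min_K\chi_T>I_T(K)$, so Proposition \ref{opt} applies. The change of metric leaves $I_T$ unchanged and alters $\ell(\Phi_j)$ by $o(1)$. We conclude as before.
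\end{proof}

\begin{proof}[Proof of Corollary \ref{sqrt}]
The upper bound for $R$ follows from (\ref{lower}), whose error is $O(\eta)$, and from (F2). If $I_T(\nu)\le\delta$, then $(1-t)\nu+t\mu_T$ has cost less than $\delta$ for $0<t<1$, by Theorem \ref{main}. This gives the lower bound.

The pressure $P(t)=\max_\nu\big(t\int\varphi\,d\nu-I_T(\nu)\big)$ is analytic, with $P(t)=\sigma^2t^2/2+O(t^3)$, and its maximiser $\nu_t$ satisfies $\int\varphi\,d\nu_t=P'(t)$; see \cite{PU}. Thus
$$
\int\varphi\,d\nu_t=\sigma^2t+O(t^2),\qquad I_T(\nu_t)=tP'(t)-P(t)=\sigma^2t^2/2+O(t^3).
$$
For $t>0$, the maximising property gives $V(I_T(\nu_t))=\int\varphi\,d\nu_t$. Eliminating $t$ gives the expansion of $V$. For the last assertion, the $C^1$ distance from $T\circ\Phi$ to $T$ is comparable to $\ell(\Phi)+\|\Phi\|_0$ when either is small. Apply the bounds to $\varphi$ and to $-\varphi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pesin}]
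We have $T\circ\Phi_j\to T$ in $C^1$ exactly when $\ell(\Phi_j)+\|\Phi_j\|_0\to0$. So the limits in question are the measures of cost zero. By Theorem \ref{main}, these are the invariant measures with $I_T=0$.
\end{proof}

\section{Example: the doubling map}

Let $T(x)=2x$ (mod $1$). By Theorem \ref{main}, every invariant measure has cost
$$
\mathcal C(\mu)=\log2-h_T(\mu).
$$
In other words, consider smooth expanding maps that converge uniformly to $T$ and whose slopes lie in $[2e^{-\delta},2e^{\delta}]$, where $\delta>0$. The possible limits of their physical measures are exactly the invariant measures of entropy at least $\log2-\delta$. For instance, making the binary digits independent with probabilities $p$ and $1-p$ costs $\log2+p\log p+(1-p)\log(1-p)$. A periodic orbit costs $\log2$, whatever its period.

\begin{example}
Take $\varphi(x)=\sin2\pi x$. In \cite{GP} the density is moved in the direction of $\varphi$ by the maps
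$$
g(x)=2x+\frac{\delta}{2\pi}\cos4\pi x,
$$
which are optimal at first order in the Sobolev norms considered there. They have size $\delta+O(\delta^2)$ and give $\int\varphi\,d\mu_g=\delta/2+o(\delta)$.

The functions $\varphi\circ T^k$ are orthogonal, so $\sigma^2=1/2$. By Corollary \ref{sqrt}, perturbations of the same size and of arbitrarily small displacement achieve $\int\varphi\,d\mu_g=\sqrt\delta+O(\delta)$. This is consistent with linear response, because these maps do not come from one family that is differentiable in a $C^2$ or stronger norm.
\end{example}

\begin{remark}
The trace norm is what makes the constant equal to $1$ in every dimension. If $\ell$ is defined with the operator norm, then in the range of Theorem \ref{main} the cost lies between $I_T(\mu)/d$ and $I_T(\mu)$. The exponent $1/2$ does not depend on the choice of norm.
\end{remark}

\begin{remark}
Two cases remain open. When $d\ge2$ and $I_T(\mu)\ge\chi(T)$, Theorem \ref{main} gives only the lower bound, since the perturbations we construct may destroy expansion. For hyperbolic attractors it is natural to expect a similar result with the unstable Jacobian in place of $JT$. Our proof does not cover them, because Theorem \ref{capture} uses a smooth invariant density.
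\end{remark}

\end{document}
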